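\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Obstructions to periodicity of rowmotion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E18, 06A07}
\keywords{birational rowmotion, chain polytope, fence, graded poset, order polynomial, piecewise-linear toggle, zigzag poset}

\begin{abstract}
Piecewise-linear and birational rowmotion have finite order on several well-known families of posets, but little has been proved about where finite order fails. We give two obstructions that apply to all finite posets. If birational rowmotion on a connected poset has finite order, then the poset is graded, and it has no claw, a local configuration around an element with three covers. We then determine exactly which posets of rank one, which fences, and which series-parallel posets have finite order. In the piecewise-linear setting we prove that toggling on the chain polytope of the $n$-element zigzag poset has infinite orbits exactly when $n\geq6$. We also show that rowmotion has infinite order on almost all posets, and on a graded poset with the same order polynomial as $[2]\times[4]$. The last example disproves a conjecture of Hopkins.
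\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Rowmotion} permutes the antichains, or equivalently the order ideals, of a finite poset $P$. It goes back to Brouwer and Schrijver~\cite{BS}, and Cameron and Fon-Der-Flaass~\cite{CF} factored it into involutions now called \textbf{toggles}. Einstein and Propp~\cite{EP} lifted the toggles to piecewise-linear maps of the order polytope and to birational maps. Joseph~\cite{Jos} constructed toggles on the chain polytope and showed that the two polytopes carry the same dynamics.

The lifted maps act on infinite sets, so they need not have finite order. Deciding when they do is a basic problem of the subject. Call $P$ \textbf{periodic} if birational rowmotion on $P$ has finite order. Grinberg and Roby~\cite{GR} proved that products of two chains, certain triangles, and skeletal posets are periodic. Okada~\cite{Oka} did the same for minuscule posets, and Johnson and Liu~\cite{JL} for trapezoids.

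On the negative side there are a few small examples~\cite[\S20]{GR} and several unproved expectations. Hopkins~\cite{Hop} observes that good behavior is found only among graded posets. Dangwal, Kimble, Liang, Lou, Sagan, and Stewart~\cite{DK} ask whether a rooted tree that is not graded can be periodic. Joseph~\cite[\S3.5]{Jos} expects infinite piecewise-linear orbits on the zigzag poset $\calz_n$ for all $n\geq6$, and reports unfinished work of Einstein and Propp on this question.

Our main results are two necessary conditions for periodicity that hold for every poset.
\begin{itemize}
\item \emph{A connected periodic poset is graded} (Theorem~\ref{thm:graded}).
\item \emph{A periodic graded poset has no claw} (Theorem~\ref{thm:claw}).
\end{itemize}
The first answers the question in~\cite{DK}. The second is a local condition on two consecutive ranks. They lead to three complete classifications.
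\begin{itemize}
\item A connected poset of rank one is periodic if and only if its Hasse diagram is a complete bipartite graph or a path on four or five vertices (Theorem~\ref{thm:rankone}).
\item A fence is periodic if and only if it is graded with at most two maximal chains, or is a zigzag with four or five elements (Theorem~\ref{thm:fence}).
\item A series-parallel poset is periodic if and only if each of its components is graded (Corollary~\ref{cor:sp}).
\end{itemize}

Infinite order in the piecewise-linear setting is a stronger statement than in the birational setting, and Section~\ref{sec:pl} treats it by different means. Theorem~\ref{thm:zigzag} confirms the expectation for zigzag posets. Theorem~\ref{thm:almost} shows that almost all posets have infinite orbits. Corollary~\ref{cor:hopkins} disproves Hopkins's conjecture, in the form stated in~\cite[Conjecture~1.1]{HKP}, that a graded poset whose order polynomial has integer roots exhibits cyclic sieving under rowmotion.

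Several ideas are borrowed. Section~\ref{sec:pl} uses the snakes of Joseph and Roby~\cite{JR}. The function minimized in Section~\ref{sec:graded} is the superpotential, which Galashin and Pylyavskyy~\cite{GP2} connect with birational rowmotion. Section~\ref{sec:claw} counts zeros and poles in the manner of Halburd~\cite{Hal}, and the inequalities it produces resemble the subadditive labelings in the classification of Zamolodchikov periodic quivers~\cite{GP1}.

Section~\ref{sec:background} contains background, and the new results are in Sections~\ref{sec:pl}--\ref{sec:claw}. We do not classify all periodic posets, and the two general obstructions are proved only for the birational map. Section~\ref{sec:future} describes what remains open.

\section{Piecewise-linear and birational rowmotion}\label{sec:background}

\subsection{Poset terminology}
All posets are finite, and we follow~\cite[Ch.~3]{Sta}. We write $u\lessdot v$ if $v$ covers $u$. The poset $\hat P$ is $P$ with a new minimum $\hat0$ and a new maximum $\hat1$. A poset is \textbf{graded of rank $r$} if all maximal chains have $r+1$ elements, and then $\rk$ is its rank function. We write $\oplus$ for ordinal sum and $\one$ for the one-element poset.

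A poset is \textbf{series-parallel} if it is built from $\one$ by disjoint unions and ordinal sums. A \textbf{fence} is a poset whose Hasse diagram is a path. The \textbf{zigzag poset} $\calz_n$ is the fence $a_1<a_2>a_3<\cdots$ with $n$ elements.

\subsection{The piecewise-linear setting}
The \textbf{order polytope} $OP(P)$ consists of the order-preserving maps $f:P\to[0,1]$, extended by $f(\hat0)=0$ and $f(\hat1)=1$. The toggle at $v$ replaces $f(v)$ by $\max_{u\lessdot v}f(u)+\min_{w\gtrdot v}f(w)-f(v)$. \textbf{Piecewise-linear rowmotion} $\rho_P$ toggles every element once, from top to bottom. Thus $f'=\rho_P(f)$ is determined by
\begin{equation}\label{eq:pl}
f(v)+f'(v)=\max_{u\lessdot v}f(u)+\min_{w\gtrdot v}f'(w).
\end{equation}
The points with denominator dividing $m$ are the \textbf{$P$-partitions of height $m$}. They are permuted by $\rho_P$ and counted by the \textbf{order polynomial} $\Omega_P(m)$.

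The \textbf{chain polytope} $\calc(P)$ consists of the nonnegative labelings whose sum along each chain is at most $1$. Its toggle $\tau_v$ replaces the label of $v$ by $1$ minus the largest sum along a chain through $v$. The product of the $\tau_v$ from bottom to top is conjugate to $\rho_P$~\cite[\S3.4]{Jos}.

\subsection{The birational setting}
Now let $f(\hat0)=1$ and $f(\hat1)=q$. \textbf{Birational rowmotion} $R_P:f\mapsto f'$ is the corresponding product of birational toggles, determined by
\begin{equation}\label{eq:bir}
f(v)f'(v)=\frac{\sum_{u\lessdot v}f(u)}{\sum_{w\gtrdot v}1/f'(w)}.
\end{equation}
So $P$ is periodic when $R_P^N$ is the identity for some $N\geq1$, with $q$ and the labels treated as indeterminates over $\cc$. In that case $\rho_P^N$ is also the identity, by tropicalization.

The following facts are known.

\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
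\item A poset is periodic if and only if all its components are, and if and only if its dual is.
\item If $P$ and $Q$ are graded, then $P\oplus Q$ is periodic if and only if $P$ and $Q$ are.
\item Graded series-parallel posets are periodic, and so are $\calz_4$ and $\calz_5$.
\end{enumerate}
\end{prop}

\begin{proof}
Components evolve independently, and $f\mapsto q/f$ conjugates rowmotion to the inverse of rowmotion on the dual. This gives (1).

On a graded poset, $R_P$ induces a map on the ratios of labels of equal rank, and $R_P$ has finite order if and only if the induced map does~\cite[\S7]{GR}. For $P\oplus Q$ the induced map is the product of those for $P$ and $Q$. This gives (2).

Part (3) follows, since $\one\oplus\calz_4\oplus\one=[2]\times[3]$ and $\calz_5\oplus\one=\Phi^+(A_3)$ are periodic by~\cite{GR}.
\end{proof}

\section{Infinite orbits in the piecewise-linear setting}\label{sec:pl}

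We use two classical theorems about a homeomorphism of a connected manifold. If it has finite order and fixes a nonempty open set pointwise, it is the identity (Newman~\cite{New}). If all its orbits are finite, it has finite order (Montgomery~\cite{Mon}). Applying them to the interior of a polytope gives the following.

\begin{lemma}\label{lem:newman}
Let $F$ be a product of toggles on $OP(P)$ or $\calc(P)$.
\begin{enumerate}
\item If some power of $F$ is the identity on a nonempty open set but not everywhere, then $F$ has infinite order.
\item If $F$ has infinite order, then it has an infinite orbit.
\end{enumerate}
\end{lemma}

When $F$ has infinite order, its orbits on rational points also have unbounded size, because those points are dense.

\subsection{Zigzag posets}
A \textbf{Coxeter element} for $\calz_n$ is a product of all the toggles $\tau_{a_i}$, each used once. Rowmotion is one example.

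\begin{thm}\label{thm:zigzag}
A Coxeter element acting on $\calc(\calz_n)$ has finite order if $n\leq5$. It has an infinite orbit if $n\geq6$.
\end{thm}

All Coxeter elements are conjugate~\cite[Lemma~5.1]{SW}. Proposition~\ref{prop:known} therefore settles $n\leq5$, and for $n\geq6$ we may work with $\varphi=\tau_{a_n}\cdots\tau_{a_1}$. The \textbf{board} of a point $x$ is the array $x_i(t)=(\varphi^tx)(a_i)$, with rows $t\in\zz$ and columns $1\leq i\leq n$. Setting $x_0=x_{n+1}=0$, boards are characterized among arrays with rows in $\calc(\calz_n)$ by
\begin{equation}\label{eq:board}
x_i(t)+x_i(t+1)+\max\big(x_{i-1}(t+1),\,x_{i+1}(t)\big)=1.
\end{equation}

Joseph and Roby~\cite[\S2]{JR} describe the boards with entries in $\{0,1\}$. The ones in such a board are partitioned into \textbf{snakes} running from column $1$ to column $n$. A step of a snake is either $(t,i)\to(t+1,i+1)$, recorded as $1$, or $(t,i)\to(t,i+2)$, recorded as $2$. Every composition of $n-1$ into ones and twos is recorded by a snake of some board. The next snake starts three rows later if the first part is $1$, and two rows later if it is $2$. Its composition is obtained by moving the first part to the end.

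To prove the theorem, we superpose boards of this kind until they fill an open set.

\begin{lemma}\label{lem:island}
Let $n\geq4$ and $L=3n-7$. Then $\varphi^{3L}$ is the identity on an $n$-dimensional simplex in $\calc(\calz_n)$.
\end{lemma}

\begin{proof}
For $2\leq i\leq n-1$ put $\delta_i(t)=x_{i-1}(t+1)-x_{i+1}(t)$. Call a family of boards \emph{compatible} if no $\delta_i(t)$ is positive on one of them and negative on another. By Eq.~\eqref{eq:board}, a convex combination of compatible boards is a board.

For $k=0,1,2$, let $V^k$ be the $\{0,1\}$-board with ones where $i-t\equiv k\pmod3$. It has period $3$, and every $\delta_i(t)$ vanishes on it.

Next let $X$ be the board whose snakes have exactly one part $2$. It has period $3(n-3)+2=L$. Index its rows so that, for $0\leq a\leq n-3$, the snake with $a$ ones before the $2$ starts in row $-3a$. That snake occupies row $-3a+i-1$ of column $i$ when $i\leq a+1$, and row $-3a+i-3$ when $i\geq a+3$. Define $u(t,i)\in\zz/L\zz$ by $3u(t,i)=i-1-t$. Since $3(n-3)\equiv-2\pmod L$,
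\[
X_i(t)=1\iff u(t,i)\in[3-n,\,i-n]\cup[i-1,\,n-3],
\]
where these are intervals of integers, possibly empty.

Put $u=u(t+1,i-1)$, so that $u(t,i+1)=u+1$. On $X$ we obtain
\[
\delta_i(t)=\begin{cases}
1&\text{if }u\in\{i-2,\ n-3\},\\
-1&\text{if }u\in\{2-n,\ i-n\},\\
0&\text{otherwise.}
\end{cases}
\]
A value in the first line exceeds a value in the second by at least $n-2$ and at most $2n-5=L-(n-2)$. So their distance in $\zz/L\zz$ is at least $n-2$. The shifted board $X^j_i(t)=X_i(t-3j)$ has $u+j$ in place of $u$. Hence the $n+1$ boards
\[
V^0,\ V^1,\ V^2,\ X^0,\ X^1,\dots,X^{n-3}
\]
are compatible, and $\varphi^{3L}$ fixes the convex hull of their initial rows pointwise.

It remains to see that these rows are affinely independent. An affine dependence equates two convex combinations of them. The two combinations have the same board, so the dependence holds among the entire boards. Given $j$, evaluate $\delta_{n-1}(t)$ at a time with $u+j=n-3$. The result is $1$ on $X^j$ and $0$ on the other $n$ boards, so the coefficient of $X^j$ is zero. The three $V^k$ are clearly independent.
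\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
Let $n\geq6$. The composition $(2,2,1,\dots,1)$ of $n-1$ has $n-5\geq1$ ones, so its rotations are distinct. Its board has least period $3(n-5)+4=L-4$. If $L-4$ divided $3L$, it would divide $12$. But $L-4=3n-11$ is at least $7$ and is prime to $3$. So $\varphi^{3L}$ is not the identity, and Lemmas~\ref{lem:island} and~\ref{lem:newman} finish the proof.
\end{proof}

\begin{ex}
For $n=6$, the map $\varphi^{33}$ is the identity on a six-dimensional simplex, while some antichain has an orbit of size $7$.
\end{ex}

\subsection{A five-element poset and its consequences}
Let $Q_5$ have minimal elements $a,b$ and maximal elements $c_1,c_2,e$, where $c_1$ and $c_2$ cover both $a$ and $b$, and $e$ covers only $b$. Grinberg and Roby~\cite[\S20]{GR} showed that $Q_5$ is not periodic. We need the piecewise-linear statement.

\begin{lemma}\label{lem:five}
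If $C$ and $C'$ are chains, possibly empty, then $\rho$ has infinite order on $C\oplus Q_5\oplus C'$.
\end{lemma}

\begin{proof}
Put $p=f(a)-f(b)$, $s=\min(f(c_1),f(c_2))-f(e)$, and $d=|f(c_1)-f(c_2)|$. By Eq.~\eqref{eq:pl}, rowmotion preserves $d$ and acts on the other two quantities by
\begin{equation}\label{eq:five}
s'=\max(p,0)-s-d,\qquad p'=\max(s',0)-p.
\end{equation}
All sufficiently small values of $p$, $s$, and $d\geq0$ occur in the order polytope. Fix a small $d>0$ and an integer $k\geq1$, and start from $p=\epsilon=d/(2k)$ and $s=-d/2$. By induction, after $2j\leq2k$ steps we have $p=\epsilon$ and $s=-d/2-j\epsilon$. This orbit has more than $k$ elements, and $k$ is arbitrary.
\end{proof}

Hopkins's conjecture~\cite[Conjecture~1.1]{HKP} includes the following assertion. If $P$ is graded of rank $r$ and all roots of $\Omega_P$ are integers, then for every $m$ rowmotion on $P$-partitions of height $m$ generates an action of $\zz/(r+2)\zz$ that exhibits cyclic sieving.

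\begin{cor}\label{cor:hopkins}
The poset $D=\one\oplus Q_5\oplus\one\oplus\one$ is graded of rank $4$, and
\[
\Omega_D(m)=\Omega_{[2]\times[4]}(m)=\frac{(m+1)(m+2)^2(m+3)^2(m+4)^2(m+5)}{2880},
\]
but $\rho_D$ has infinite order. In particular, the conjecture is false.
\end{cor}

\begin{proof}
For a graded poset of rank $4$ with $8$ elements, $(1-z)^9\sum_m\Omega(m)z^m$ is a palindromic cubic with constant term $1$~\cite[\S3.15]{Sta}. So the order polynomial is determined by $\Omega(1)$, the number of order ideals. This number is $15$ for both $D$ and $[2]\times[4]$. The product is MacMahon's formula, and Lemma~\ref{lem:five} gives the infinite order.
\end{proof}

The conjecture fails for $D$ already at $m=1$. Indeed, $(p,s,d)=(1,0,0)$ comes from a $\{0,1\}$-labeling and has period $5$ under Eq.~\eqref{eq:five}, whereas $r+2=6$.

\begin{thm}\label{thm:almost}
The proportion of partial orders on $\{1,\dots,n\}$ for which piecewise-linear rowmotion has an infinite orbit tends to $1$ as $n\to\infty$.
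\end{thm}

\begin{proof}
Call a surjection $\pi:P\to Q$ a \emph{folding} if, for every $v\in P$, it maps the lower covers of $v$ onto those of $\pi(v)$ and the upper covers of $v$ onto those of $\pi(v)$. Then Eq.~\eqref{eq:pl} gives $\rho_P(f\circ\pi)=\rho_Q(f)\circ\pi$. By Lemmas~\ref{lem:five} and~\ref{lem:newman}, it suffices to fold almost every poset onto $\one\oplus Q_5$.

Kleitman and Rothschild~\cite{KR} proved that the number of partial orders on $\{1,\dots,n\}$ is asymptotic to
\[
\sum_{i,j}\binom ni\binom{n-i}j(2^i-1)^j(2^j-1)^{n-i-j}.
\]
This sum counts the posets obtained by choosing levels $L_1,L_2,L_3$ and giving each element of $L_2$ and $L_3$ a nonempty set of lower covers in the preceding level. So we may choose a uniformly random poset of this form. The sum is dominated by the terms with $i\sim n/4$ and $j\sim n/2$, so we may assume that each level has at least $n/10$ elements. Given the levels, the possible covers are independent fair coin flips, up to an event of exponentially small probability.

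Fix $w\in L_3$ and split $L_3\setminus\{w\}$ into nearly equal parts $C_1$ and $C_2$. Let $B$ be the set of lower covers of $w$, and let $A=L_2\setminus B$. Send $L_1$ to the minimum of $\one\oplus Q_5$, and send $A,B,C_1,C_2,w$ to $a,b,c_1,c_2,e$. This is a folding provided that
\begin{itemize}
\item each element of $L_1\cup C_1\cup C_2$ is adjacent to both $A$ and $B$ in the Hasse diagram, and
\item each element of $L_2$ is adjacent to both $C_1$ and $C_2$.
\end{itemize}
With probability tending to $1$, both $A$ and $B$ have at least $n/30$ elements. Each of the $O(n)$ requirements then fails with exponentially small probability.
\end{proof}

\section{Periodic posets are graded}\label{sec:graded}

\subsection{The positive fixed point}
For later use we allow a positive \textbf{weight} $d_{uv}$ on each cover $u\lessdot v$ of $\hat P$. In Eq.~\eqref{eq:bir}, the terms $f(u)$ and $1/f'(w)$ are then multiplied by $d_{uv}$ and $d_{vw}$. All weights are $1$ unless we say otherwise.

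Fix $q>0$ and consider
\[
W(f)=\sum_{u\lessdot v}d_{uv}\,\frac{f(u)}{f(v)}
\]
on positive labelings, the sum running over the covers of $\hat P$. In the coordinates $\log f(v)$ its Hessian is positive definite. It is also proper, since upper bounds on the ratios along a maximal chain bound every label on that chain above and below. So $W$ has a unique minimum $f^*$, which depends continuously on $q$ and the weights.

Put $\mu_{uv}=d_{uv}f^*(u)/f^*(v)$. The equations for a critical point say that $\mu$ is a flow:
\[
\sum_{u\lessdot v}\mu_{uv}=\sum_{w\gtrdot v}\mu_{vw}=:\mu_v\qquad(v\in P).
\]
Equivalently, $f^*$ is fixed by every toggle.

For real $\theta$, define a Hermitian form on $\cc^P$ by
\[
H_\theta(y)=2\cos\theta\sum_{v\in P}\mu_v|y_v|^2-2\operatorname{Re}\sum_{u\lessdot v\text{ in }P}\mu_{uv}\,e^{-i\theta}y_u\overline{y_v}.
\]
Also let $B$ be the $P\times P$ matrix whose $(v,u)$ entry is the flow on the edge joining $v$ and $u$, divided by $\mu_v$. The entry is $0$ if $u$ and $v$ are not adjacent in the Hasse diagram.

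\begin{lemma}\label{lem:spectrum}
Suppose the $N$th power of rowmotion is the identity.
\begin{enumerate}
\item The form $H_\theta$ is nondegenerate unless $\theta\in\frac\pi N\zz$.
\item If $P$ is graded, every eigenvalue of $B$ equals $2\cos\theta$ for some $\theta\in\frac\pi N\zz$. In particular it is an algebraic integer.
\end{enumerate}
\end{lemma}

\begin{proof}
In logarithmic coordinates, the derivative $y\mapsto y'$ of rowmotion at $f^*$ is given by
\[
\mu_v(y_v+y'_v)=\sum_{u\lessdot v}\mu_{uv}y_u+\sum_{w\gtrdot v}\mu_{vw}y'_w,
\]
where $y$ and $y'$ vanish at $\hat0$ and $\hat1$. Thus $y'=e^{2i\theta}y$ if and only if
\begin{equation}\label{eq:eigen}
2\cos\theta\;\mu_vy_v=e^{-i\theta}\sum_{u\lessdot v}\mu_{uv}y_u+e^{i\theta}\sum_{w\gtrdot v}\mu_{vw}y_w
\end{equation}
for all $v$. This says that $y$ is in the kernel of $H_\theta$. The eigenvalues of the derivative are $N$th roots of unity, which proves (1).

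If $P$ is graded, the substitution $y_v=e^{-i\theta\rk(v)}z_v$ turns Eq.~\eqref{eq:eigen} into $Bz=2\cos\theta\,z$. The matrix $B$ is similar to a symmetric matrix and has nonnegative rows with sums at most $2$. So all its eigenvalues lie in $[-2,2]$, and (2) follows.
\end{proof}

\subsection{The first obstruction}

\begin{thm}\label{thm:graded}
A connected periodic poset is graded.
\end{thm}

The proof compares the slowest rotation at $f^*$ with the rotation of a longest chain. In a connected poset that is not graded, the first is strictly faster for every $q$, yet the two agree in the limit $q\to\infty$.

\begin{proof}
Suppose $P$ is connected and not graded, and $R_P^N$ is the identity. Let $h-1$ be the largest size of a chain. Call a maximal chain \emph{long} if it has $h-1$ elements and \emph{short} otherwise.

For a maximal chain $C=(v_1\lessdot\cdots\lessdot v_\ell)$, set $v_{\ell+1}=\hat1$ and
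\[
\mu_C=\mu_{\hat0v_1}\prod_{j=1}^{\ell}\frac{\mu_{v_jv_{j+1}}}{\mu_{v_j}}>0.
\]
Because $\mu$ is a flow, the $\mu_C$ of the chains through a given edge or vertex add up to the flow there. Hence $H_\theta=\sum_C\mu_CH_{\theta,C}$, where
\[
H_{\theta,C}(y)=2\cos\theta\sum_{j=1}^{\ell}|z_j|^2-2\operatorname{Re}\sum_{j=1}^{\ell-1}z_j\overline{z_{j+1}},
\qquad z_j=e^{ij\theta}y_{v_j}.
\]
The least eigenvalue of $H_{\theta,C}$ on $\cc^C$ is $2\cos\theta-2\cos\frac\pi{\ell+1}$. It is simple, with eigenvector $z_j=\sin\frac{j\pi}{\ell+1}$.

\textbf{Step 1: $H_{\pi/h}$ is positive definite for every $q>0$.}
Each $H_{\pi/h,C}$ is positive semidefinite. Suppose $H_{\pi/h}(y)=0$. Then $y$ vanishes on every short chain. On each long chain it vanishes everywhere or nowhere. So if $y$ vanishes at an element, it vanishes at all comparable elements. A short chain exists and $P$ is connected, so $y=0$.

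Choose $\theta_0\in(\pi/h,\pi)$ so that $(\pi/h,\theta_0]$ contains no multiple of $\pi/N$. By Lemma~\ref{lem:spectrum}(1) and continuity in $\theta$, the form $H_{\theta_0}$ is positive definite for every $q>0$.

\textbf{Step 2: $H_{\theta_0}$ takes a negative value when $q$ is large.}
An element $v$ of a long chain has the same position $j$ in every long chain containing it. Put $y_v=e^{-ij\theta_0}\sin(j\pi/h)$ for such $v$, and $y_v=0$ for all other $v$. Then
\[
H_{\theta_0,C}(y)=h\left(\cos\theta_0-\cos\tfrac\pi h\right)<0
\]
for each long chain, and $H_{\theta_0,C}(y)\leq4h$ for each short chain.

The product of the flows along any maximal chain of $\hat P$ is $1/q$. Let $q\geq1$. A short chain has at most $h-1$ edges in $\hat P$, so one of them has flow at most $q^{-1/(h-1)}$. Thus $\mu_C\leq q^{-1/(h-1)}$ for short $C$. A long chain has an edge with flow at least $q^{-1/h}$, so $\sum_C\mu_C\geq q^{-1/h}$. As $q\to\infty$, the share of the short chains in $\sum_C\mu_C$ therefore tends to $0$. So $H_{\theta_0}(y)<0$ for large $q$, a contradiction.
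\end{proof}

Combining this with Proposition~\ref{prop:known} gives our first classification.

\begin{cor}\label{cor:sp}
A series-parallel poset, and in particular a rooted forest, is periodic if and only if each of its components is graded.
\end{cor}

\subsection{Fences}

\begin{thm}\label{thm:fence}
A fence is periodic if and only if it is a chain, or consists of two chains of equal size sharing their minimum or their maximum, or is $\calz_4$, $\calz_5$, or the dual of $\calz_5$.
\end{thm}

\begin{proof}
The listed fences are periodic by Proposition~\ref{prop:known}. Conversely, a periodic fence is graded, say of rank $k$ with $s$ maximal chains. If $s\leq2$ it is on the list, and if $k=1$ Theorem~\ref{thm:zigzag} applies. So suppose $k\geq2$ and $s\geq3$.

Let $B_0$ be the matrix indexed by the $s+1$ minimal and maximal elements, with $(v,w)$ entry $\mu_C/\mu_v$ if a maximal chain $C$ has ends $v$ and $w$, and $0$ otherwise. It is a tridiagonal stochastic matrix with zero diagonal and positive entries next to the diagonal. Its eigenvalues are therefore real, simple, symmetric about $0$, and contained in $[-1,1]$. Since $s+1\geq4$, it has eigenvalues $\pm c$ with $0<c<1$.

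Define monic integer polynomials $U_j$ by $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. Suppose $U_k(\xi)=\pm c$. The identity $U_k^2-\xi U_kU_{k-1}+U_{k-1}^2=1$ shows that $U_{k-1}(\xi)\neq0$. Take an eigenvector $z$ of $B_0$ with eigenvalue $U_k(\xi)$. Extend it along each maximal chain, from an end $v$ to the other end $w$, by giving the element $j$ steps from $v$ the value
\[
\frac{U_{k-1-j}(\xi)\,z_v+U_{j-1}(\xi)\,z_w}{U_{k-1}(\xi)}.
\]
The recurrence $U_{j-1}+U_{j+1}=\xi U_j$ shows that the result is an eigenvector of $B$ with eigenvalue $\xi$.

By Lemma~\ref{lem:spectrum}(2), all roots of $U_k-c$ and $U_k+c$ are totally real algebraic integers. So $c$ is a totally real algebraic integer, and for every Galois conjugate $c'$ of $c$, both $U_k-c'$ and $U_k+c'$ have only real roots.

Since $k\geq2$, the polynomial $U_k$ has two consecutive zeros with $\theta\in[\pi/4,3\pi/4]$. Between them it has a positive local maximum or a negative local minimum, of absolute value less than $\sqrt2$. A polynomial with only real roots has no negative local maximum and no positive local minimum. It follows that $0<|c'|<\sqrt2$. Thus every conjugate of the nonzero algebraic integer $c^2-1$ has absolute value less than $1$, which is impossible.
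\end{proof}

\section{Periodic posets have no claws}\label{sec:claw}

\subsection{The second obstruction}
Let $P$ be graded, and let $G$ be the bipartite graph of covers between two consecutive ranks of $P$. Write $\Gamma(v)$ for the set of neighbors of $v$ in $G$. A \textbf{leaf} is a vertex with one neighbor. Two vertices are \textbf{twins} if they have the same neighbors.

\begin{defn}
A \textbf{claw} in $G$ is a vertex $v$ together with three distinct neighbors $u_1,u_2,b$ such that
\begin{itemize}
\item $u_1$ and $u_2$ are not leaves;
\item if $b$ is a leaf, then $b$ is a minimal or maximal element of $P$;
\item none of the sets $\Gamma(v)$, $\Gamma(u_1)$, $\Gamma(u_2)$ contains two twins.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:claw}
If a graded poset has a claw between some two consecutive ranks, then it is not periodic.
\end{thm}

\begin{ex}
In the face lattice of a convex polytope of dimension at least $3$, a vertex and three edges through it form a claw. Some condition on twins is necessary in the theorem, since $K_{3,3}$ is the Hasse diagram of a periodic poset.
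\end{ex}

We prove the theorem by comparing how often certain sums vanish along a generic orbit. We first set up the count and describe what happens when such a sum vanishes.

\subsection{Cancellations along a generic orbit}
Set $f(\hat0)=f(\hat1)=1$. Rowmotion is conjugate to \textbf{gyration}, which toggles the even ranks and then the odd ranks~\cite[Lemma~5.1]{SW}. The generic gyration orbit consists of rational functions $f_v(t)$, for $t\equiv\rk(v)\pmod2$, with
\[
f_v(t-1)f_v(t+1)=\frac{\sum_{u\lessdot v}f_u(t)}{\sum_{w\gtrdot v}1/f_w(t)}.
\]
The functions at times $0$ and $1$ are indeterminates. The functions at any two consecutive times form a coordinate system, which we call a \textbf{chart}. If $R_P^N$ is the identity, then $f_v(t+2N)=f_v(t)$.

In a chart, the \textbf{level sum} between two consecutive ranks of $\hat P$ is $\sum f_u/f_w$, taken over the covers $u\lessdot w$ between those ranks. Toggling a rank exchanges the level sums just below and just above it (compare the w-tuples of~\cite{GR}). So all charts have the same level sums, in some order.

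A \textbf{place} $\nu$ is either an irreducible polynomial in the initial variables, up to scalars, or the hyperplane at infinity. Let $\deg_\nu g$ be the order of the pole of $g$ along $\nu$, which is negative at a zero. Let $|\nu|$ be the degree of the hypersurface $\nu$. Every nonzero rational function $g$ satisfies
\begin{equation}\label{eq:product}
\sum_\nu|\nu|\deg_\nu g=0.
\end{equation}
We omit the subscript when $\nu$ is fixed.

Let $g$ be a Laurent polynomial in a chart. Its \textbf{leading terms} at $\nu$ are its terms of largest degree. Its \textbf{drop} is that largest degree minus $\deg g$, and $g$ \textbf{cancels} if its drop is positive.

Call $\nu$ \textbf{ordinary} unless it is an initial variable or the hyperplane at infinity. All the $f_v(t)$ are subtraction-free in the initial variables, so a Laurent polynomial with positive coefficients can cancel only at an ordinary place. At an ordinary place the initial variables have degree $0$, and hence \emph{every level sum has degree at most $0$}.

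\begin{lemma}\label{lem:one}
Fix an ordinary place and a chart.
\begin{enumerate}
\item Suppose that a sum $A$ of two or more distinct variables of equal degree cancels. Then a Laurent polynomial cancels if and only if the sum of its leading terms is divisible by $A$.
\item Suppose that, for some variable $y$, the Laurent polynomial $y\,\partial g/\partial y$ does not cancel and its leading terms have the same degree as those of $g$. Then the drop of $g$ is at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be the wedge product of the forms $d\log y$ over all variables $y$ of the chart. A toggle replaces $y$ by a function of the other variables divided by $y$. So $\omega$ is the same in all charts, up to sign, and it has neither a zero nor a pole at an ordinary place. We also use the fact that a wedge product of logarithmic differentials has at most a simple pole along any hypersurface.

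Replacing the factor $d\log y$ of $\omega$ by $d\log g$ multiplies $\omega$ by $(y\,\partial g/\partial y)/g$. Under the hypothesis of (2), the degree of this ratio is the drop of $g$. This proves (2).

For (1), let $\Lambda$ be the group of Laurent monomials of degree $0$. Extend a basis of $\Lambda$ to a basis $z_1,z_2,\dots$ of all Laurent monomials. The elements of $\cc[\Lambda]$ that vanish along the place form a prime ideal $\mathfrak p$. A Laurent polynomial cancels exactly when the sum of its leading terms, divided by one of them, lies in $\mathfrak p$.

Suppose $\mathfrak p$ has height at least $2$. By generic smoothness, after renumbering the basis of $\Lambda$ there are $g_1,g_2\in\mathfrak p$ with $J=\det(z_j\,\partial g_i/\partial z_j)_{i,j\leq2}\notin\mathfrak p$. Then
\[
d\log g_1\wedge d\log g_2\wedge d\log z_3\wedge\cdots=\pm\frac{J}{g_1g_2}\,\omega
\]
has a pole of order at least $2$, a contradiction. So $\mathfrak p$ has height at most $1$. Dividing $A$ by one of its variables gives an irreducible element of $\mathfrak p$, which therefore generates $\mathfrak p$.
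\end{proof}

We now introduce notation that treats the two sides of $G$ alike. For $v$ in the lower rank put $x_v=f_v$ and $O_v=\sum_{z\lessdot v}f_z$. For $v$ in the upper rank put $x_v=1/f_v$ and $O_v=\sum_{z\gtrdot v}1/f_z$. In both cases,
\begin{equation}\label{eq:local}
x_v(t-1)x_v(t+1)=\frac{O_v(t)}{A_v(t)},\qquad A_v=\sum_{u\in\Gamma(v)}x_u.
\end{equation}
Write $n_v(t)=\deg x_v(t)$. An \textbf{event} at $v$ is a pair $(\nu,t)$ such that $A_v(t)$ cancels at $\nu$.

\begin{lemma}\label{lem:event}
Suppose $\Gamma(v)$ contains no two twins, and let $(\nu,t)$ be an event at $v$. Let $Y$ be the side of $G$ containing $v$, and let $X$ be the other side.
\begin{enumerate}
\item Either $n_u(t)=0$ for all $u\in X$ (type I), or $|\Gamma(v)|=2$ and $n_u(t)$ is $-1$ on $\Gamma(v)$ and $0$ on the rest of $X$ (type II).
\item The drop of $A_v(t)$ is $1$. If $w\in Y$ and $\Gamma(w)\neq\Gamma(v)$, then $A_w(t)$ does not cancel.
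\item For $w\in Y$ we have $n_w(t-1)+n_w(t+1)\geq-\deg A_w(t)$. If $\deg A_w(t)=0$, then $n_w(t-1)=n_w(t+1)=0$.
\item If $|\Gamma(v)|\geq3$ and $n_v(t+1)\geq1$, then $(\nu,t+2)$ is not an event at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may assume that $X$ is the lower rank. Work in either of the two charts containing time $t$. Let $S$ be the set of $u\in\Gamma(v)$ at which $n_u(t)$ is largest. Then $|S|\geq2$ and $A=\sum_{u\in S}x_u(t)$ cancels. By Lemma~\ref{lem:one}(1), no Laurent polynomial that avoids the variables of $X$ can cancel.

In particular, apart from the two level sums involving $X$, every term of every level sum has degree at most $0$. Following chains up from $\hat0$ gives $\deg f_z\geq0$ for all $z$ of rank below $X$. Following chains down from $\hat1$ gives $0\leq\deg(1/f_z)\leq n_w$ whenever $w\in Y$ and $z\gtrdot w$. Since $O_w(t)$ does not cancel, and since we may use either chart,
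\begin{equation}\label{eq:outer}
0\leq\deg O_w(t)\leq\min\big(n_w(t-1),\,n_w(t+1)\big)\qquad(w\in Y).
\end{equation}
Together with Eq.~\eqref{eq:local}, this proves (3).

Next consider the two remaining level sums. The upper one is $\sum x_ux_w$, over the edges of $G$. If it cancels, then divisibility by $A$ forces its leading terms to be indexed by $S\times T$ for some $T\subseteq Y$.

The lower one is $\sum f_z/x_u$, over the covers $z\lessdot u$ with $u\in X$. A nonempty sum $\sum_{u\in S'}1/x_u$ is divisible by $A$ only if $S'=S$ and $|S|=2$. So if the lower level sum cancels, then $|S|=2$ and its leading terms are indexed by $T'\times S$ for some set $T'$.

In either case, Lemma~\ref{lem:one}(2) with $y=x_u$ and $u\in S$ shows that the drop is at most $1$. Thus a term of positive degree in either level sum has degree exactly $1$, and is a leading term of a sum that cancels.

Suppose $n_u(t)\geq1$ for some $u\in X$. By Eq.~\eqref{eq:outer}, every edge of $G$ at $u$ gives a term of positive degree, so $u\in S$. All elements of $S$ have the same degree, so the same holds for each of them, and each has neighborhood exactly $T$. They are twins, contrary to the hypothesis. Hence $n_u(t)\leq0$ on $X$.

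Suppose $n_u(t)\leq-1$ for some $u\in X$. Every term $f_z/x_u$ then has positive degree. So $|S|=2$, $u\in S$, and $n_u(t)=-1$. Thus $n(t)$ is $-1$ on $S$ and $0$ on the rest of $X$. As $S$ is where $n(t)$ is largest on $\Gamma(v)$, we get $\Gamma(v)=S$. This proves (1).

In both types $S=\Gamma(v)$, and the drop of $A_v(t)$ is $1$ by Lemma~\ref{lem:one}(2). If $A_w(t)$ cancels, its leading terms are indexed by $S$, and in both types this forces $\Gamma(w)=S$. This proves (2).

For (4), take $u\in\Gamma(v)$ and use the chart with times $t$ and $t+1$. The event has type I and the lower level sum does not cancel, so $\deg O_u(t+1)\leq n_u(t)=0$. The sum $A_u(t+1)$ does not cancel either, so its degree is at least $n_v(t+1)\geq1$. Eq.~\eqref{eq:local} gives $n_u(t+2)\leq-1$. An event at $v$ at time $t+2$ would have type I, which requires $n_u(t+2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
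Suppose $R_P^N$ is the identity and $(v;u_1,u_2,b)$ is a claw. Take times modulo $2N$. For $w\in\{v,u_1,u_2\}$, let $E_w$ be the number of events $(\nu,t)$ at $w$, each counted $|\nu|$ times. For $p\in\Gamma(w)$ define
\[
\gamma_{w,p}(\nu,t)=\max_{u\in\Gamma(w)}n_u(t)-n_p(t)\geq0.
\]
The degree of $A_w(t)/x_p(t)$ is $\gamma_{w,p}(\nu,t)$ minus the drop of $A_w(t)$. By Eq.~\eqref{eq:product} and Lemma~\ref{lem:event}(2),
\begin{equation}\label{eq:count}
E_w=\sum_{\nu,t}|\nu|\,\gamma_{w,p}(\nu,t)\qquad\text{for every }p\in\Gamma(w).
\end{equation}

\textbf{Step 1: $E_{u_j}\geq E_v$ for $j=1,2$.}
Choose $v'\in\Gamma(u_j)$ other than $v$. It is not a twin of $v$. An event $(\nu,t)$ at $v$ has type I, so $\deg A_v(t)=-1$ and $\deg A_{v'}(t)=0$. By Lemma~\ref{lem:event}(3) we can choose $s\in\{t-1,t+1\}$ with $n_v(s)\geq1$ and $n_{v'}(s)=0$. Then $\gamma_{u_j,v'}(\nu,s)\geq1$. By Lemma~\ref{lem:event}(4), distinct events choose distinct pairs $(\nu,s)$. Now apply Eq.~\eqref{eq:count}.

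\textbf{Step 2: $E_v>\frac12(E_{u_1}+E_{u_2})$.}
Let $(\nu,t)$ be an event at $u\in\{u_1,u_2\}$. Since $b$ is not a twin of $u$, the sum $A_b(t)$ does not cancel. We claim that
\[
n_u(t-1)+n_u(t+1)>n_b(t-1)+n_b(t+1).
\]
If $\deg A_b(t)=0$, the right side is $0$ and the left side is at least $1$, by Lemma~\ref{lem:event}(3). Otherwise the event has type II and $\Gamma(b)$ is a proper subset of the two-element set $\Gamma(u)$. So $b$ is a leaf, and $O_b=1$ by the definition of a claw. The right side is then $1$. The left side is at least $-\deg A_u(t)=2$. This proves the claim.

So each event at $u_1$ or $u_2$ can choose $s\in\{t-1,t+1\}$ with $\gamma_{v,b}(\nu,s)\geq1$. By Lemma~\ref{lem:event}(2), $u_1$ and $u_2$ never have an event at the same $(\nu,t)$. Hence each pair $(\nu,s)$ is chosen at most twice, and the ordinary places contribute at least $\frac12(E_{u_1}+E_{u_2})$ to Eq.~\eqref{eq:count} for $(w,p)=(v,b)$.

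Finally, consider the two places given by the initial variables of $u_1$ and $b$. At one of them $n_{u_1}-n_b=1$ at the initial time. This place is not ordinary and contributes a further positive amount, so the inequality is strict.

The two steps give $E_v>E_v$, a contradiction.
\end{proof}

\subsection{Posets of rank one}
A connected poset of rank one is a connected bipartite graph with one side declared minimal. We can now decide periodicity for all of them.

\begin{thm}\label{thm:rankone}
A connected poset of rank one is periodic if and only if its Hasse diagram is a complete bipartite graph or a path on four or five vertices.
\end{thm}

To use Theorem~\ref{thm:claw} we must first remove twins. Let $Q$ be the poset obtained from such a poset $P$ by identifying each class of twins to a point. Then $Q$ is connected and has no twins.

\begin{lemma}\label{lem:twins}
If $P$ is periodic, then so is $Q$. If moreover the Hasse diagram of $Q$ is a path on four or five vertices, then $P=Q$.
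\end{lemma}

\begin{proof}
Put $g_v=f(v)$ for minimal $v$ and $g_v=q/f(v)$ for maximal $v$. If the edge joining $v$ to $\hat0$ or $\hat1$ has weight $d_v$ and the edges within the poset have weight $1$, the toggle at $v$ is
\begin{equation}\label{eq:antichain}
g_v\longmapsto\frac{q\,d_v}{g_v\sum_{u\in\Gamma(v)}g_u}.
\end{equation}
Start with all weights equal to $1$ on $P$. For a class $K$ of twins put
\[
g_K=\sum_{v\in K}g_v,\qquad d_K=g_K\sum_{v\in K}\frac1{g_v}.
\]
Toggling all of $K$ preserves $d_K$ and acts on $g_K$ by Eq.~\eqref{eq:antichain} for $Q$. When $|K|\geq2$, the functions $g_K$ and $d_K$ are algebraically independent. So if $R_P^N$ is the identity, the $N$th power of weighted rowmotion on $Q$ is the identity for all positive weights at the classes with $|K|\geq2$. Taking these weights to be $1$ proves the first statement.

Now suppose that $Q$ is a path on four or five vertices and that $v\in Q$ is a class with at least two elements. Take $q=1$ and $d_v=d$, with all other weights $1$. The matrix $B$ of $Q$ is stochastic and tridiagonal, and its nonzero eigenvalues are $\pm1$ and $\pm c$ with $0<c<1$. By Lemma~\ref{lem:spectrum}(2) and continuity, $c$ does not depend on $d$. On the other hand,
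\begin{equation}\label{eq:trace}
1+c^2=\tfrac12\operatorname{tr}B^2=\sum_{uw}\frac{\mu_{uw}^2}{\mu_u\mu_w},
\qquad\text{and}\qquad \mu_{uw}\mu_u\mu_w=d_ud_w
\end{equation}
for each edge $uw$ of $Q$. Let $d\to\infty$. The second equation shows that every edge not containing $v$ has flow at most $1$. We consider three kinds of edges.
\begin{itemize}
\item For an edge $vw$ we have $\mu_{vw}\leq\mu_w\leq\mu_{vw}+1$ and $\mu_{vw}\mu_w=d/\mu_v$. So the flow on each edge at $v$ tends to infinity. The contribution of these edges to the sum tends to $1$.
\item Any other edge at a neighbor $w$ of $v$ has flow at most $\mu_w^{-1/2}$. Its flow and its contribution tend to $0$.
\item The remaining edges, if any, form a path with one or two edges, each with flow at least $1/4$. Their contribution tends to $1$.
\end{itemize}
So $1+c^2$ tends to $1$ or $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
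The listed posets are periodic by Proposition~\ref{prop:known}. Conversely, let $P$ be periodic. Then $Q$ is periodic and has no twins.

Suppose a vertex of $Q$ has three neighbors. At most one of them is a leaf, since two such leaves would be twins. Every element of $Q$ is minimal or maximal, so we obtain a claw, contrary to Theorem~\ref{thm:claw}. Thus the Hasse diagram of $Q$ is a cycle or a path.

\textbf{Case 1: a cycle with $2k$ vertices.}
Here $k\geq3$, because there are no twins. By symmetry all edges of the cycle carry the same flow. So $B$ is half the adjacency matrix, and it has the eigenvalue $\cos(\pi/k)$. This number lies strictly between $0$ and $1$, and its conjugates lie in $[-1,1]$, so it is not an algebraic integer. This contradicts Lemma~\ref{lem:spectrum}(2).

\textbf{Case 2: a path.}
By Theorem~\ref{thm:zigzag} it has at most five vertices. It does not have three, because there are no twins. If it has two, the Hasse diagram of $P$ is complete bipartite. If it has four or five, then $P=Q$ by Lemma~\ref{lem:twins}.
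\end{proof}

\section{Future directions}\label{sec:future}

The classification of all periodic posets remains open. By Theorem~\ref{thm:graded} and Proposition~\ref{prop:known}, it is enough to treat connected graded posets that are not ordinal sums. A natural next step is to weaken the conditions on twins and leaves in the definition of a claw. Posets in which every element has at most two upper and two lower covers contain no claws at all. For them one would have to follow a cancellation for more than the two steps used in Lemma~\ref{lem:event}.

We do not know whether Theorem~\ref{thm:graded} holds for piecewise-linear rowmotion, or which bipartite graphs have finite piecewise-linear order. The proofs in Sections~\ref{sec:graded} and~\ref{sec:claw} depend on derivatives and on zeros of rational functions, and they do not pass to the tropical limit.

Finally, Theorem~\ref{thm:zigzag} shows that the asymptotic homomesy in~\cite[\S3.5]{Jos} does concern infinite orbits, but it says little about their shape. It would be interesting to know whether every orbit on $\calc(\calz_n)$ is quasi-periodic.

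\end{document}
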